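\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Uniform isolation results for Ricci-flat ALE manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Weyl tensor of a non-flat Ricci-flat asymptotically locally Euclidean (ALE) manifold of dimension $n\equiv 2 \pmod 4$ has $L^{n/2}$-norm greater than $4$. The bound depends neither on the group at infinity nor on the dimension. In dimensions divisible by four we obtain uniform bounds under conditions on the Euler characteristic or on the group. In every dimension $n\geq6$ we also more than double the isolation constant of Branca and Kr\"oncke, and we deduce that their ALE stability criterion is satisfied only by Euclidean space.
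\end{abstract}

\maketitle

\section{Introduction and main results}

An Einstein metric has constant sectional curvature exactly when its Weyl tensor $W$ vanishes, and the scale invariant norm $\|W\|_{L^{n/2}}$ measures the failure of this condition. On compact Einstein manifolds of positive scalar curvature, this norm is either zero or bounded below by a multiple of the Yamabe invariant (\cite{Singer,HV}). In dimension four the optimal bound is due to Gursky and LeBrun (\cite{GL}).

The non-compact counterpart concerns Ricci-flat ALE manifolds, which are asymptotic to a flat cone $\R^n/\Gamma$. Let
\[
\mathcal S_n=\frac{n(n-2)}{4}\Vol(\Sph^n)^{\frac2n}
\]
be the Euclidean Sobolev constant. Branca and Kr\"oncke \cite[Theorem 1.1]{BK} proved that a non-flat Ricci-flat ALE manifold satisfies
\begin{equation}\label{old}
\|W\|_{L^{\frac n2}}\geq \frac{B(n)}{C(n)}\,\mathcal S_n\,|\Gamma|^{-\frac2n}.
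\end{equation}
Here, for $n\geq 6$, $B(n)=\frac{n-1}{2(n-3)}$, while $C(6)=\frac{\sqrt{70}}{2\sqrt3}$, $C(n)>2$ for $n\geq8$, and $C(n)\to\frac52$. A gap with the same dependence on the asymptotic volume ratio, and a non-explicit constant, was obtained for non-negative Ricci curvature by Martens (\cite{Martens}).

The right-hand side of \eqref{old} tends to zero as the group grows. In dimension four this loss is known to be unnecessary: the Gauss--Bonnet formula reads $\int_M|W|^2=32\pi^2(\chi(M)-|\Gamma|^{-1})$, and $\chi(M)\geq1$ (see \cite{Nakajima}). The least energy of a non-flat anti-self-dual example was found by Wright (\cite{Wright}), and Yan (\cite{Yan}) has recently bounded the two halves of the energy separately. We therefore consider $n\geq6$, where the Gauss--Bonnet integrand has no sign. Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be a non-flat Ricci-flat ALE manifold of dimension $n\geq6$ with $n\equiv2\pmod 4$. Then
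\begin{equation}\label{uniform}
\|W\|_{L^{\frac n2}}\geq\frac{4\pi}{\sqrt5}\Big(1-\frac1{|\Gamma|}\Big)^{\frac2n}>4.
\end{equation}
The same holds if $n\geq 8$ is divisible by four and $\chi(M)\neq0$.
\end{theorem}

Since the constant is absolute, the group can be removed from the statement altogether.

\begin{cor}\label{corEVG}
Let $(M,g)$ be a complete Ricci-flat manifold of dimension $n\geq6$, $n\equiv2\pmod4$, with Euclidean volume growth. If $\|W\|_{L^{n/2}}\leq4$, then $(M,g)$ is isometric to $\R^n$.
\end{cor}

\begin{rem}
The volume growth assumption cannot be dropped. The product of the Eguchi--Hanson space with a small flat torus has arbitrarily small $\|W\|_{L^{n/2}}$.
\end{rem}

When $n$ is divisible by four, we do not know whether $\chi(M)$ can vanish. In these dimensions we have the following bounds, in which $\eta_\Gamma$ is the eta invariant of the signature operator of the round space form $\Sph^{n-1}/\Gamma$.

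\begin{theorem}\label{fourk}
For each $n=4k\geq8$ there is $c(n)>0$ such that every non-flat Ricci-flat ALE manifold of dimension $n$ satisfies
\begin{equation}\label{eta}
\int_M|W|^{\frac n2}dV_g\geq c(n)\max\Big\{\dist(\eta_\Gamma,2\Z+1),\ \frac{|\eta_\Gamma|}{|\Gamma|}\Big\}.
\end{equation}
Suppose moreover that $\Gamma$ is cyclic of order $d$, generated by $\operatorname{diag}(e^{2\pi iq_1/d},\dots,e^{2\pi iq_{2k}/d})$, and let $a$ be an integer with $a\,q_1\cdots q_{2k}\equiv(q_1^2+\dots+q_{2k}^2)^k \pmod d$. Then
\begin{equation}\label{lens}
\int_M|W|^{\frac n2}dV_g\geq c(n)\dist\Big(\frac ad,\Z\Big).
\end{equation}
\end{theorem}

This gives a bound independent of $|\Gamma|$ for most cyclic groups of large prime order, for all groups of complex scalars, and whenever $\Sph^{n-1}/\Gamma$ has an orientation reversing isometry (see Remark \ref{groups}).

Our last theorem holds in every dimension $n\geq6$ and for every group. Let $\lambda\geq0$ be the function that assigns to each point the largest eigenvalue of the trace-free operator $(\mathring Wh)_{ij}=W_{ipjq}h_{pq}$ on symmetric two-tensors.

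\begin{theorem}\label{constant}
Let $(M,g)$ be a non-flat Ricci-flat ALE manifold of dimension $n\geq6$. Then
\begin{equation}\label{new}
\|\lambda\|_{L^{\frac n2}}>\frac12\,\mathcal S_n|\Gamma|^{-\frac2n}
\qquad\text{and}\qquad
\|W\|_{L^{\frac n2}}>\sqrt{\frac{n-1}{2(n-2)}}\;\mathcal S_n|\Gamma|^{-\frac2n}.
\end{equation}
\end{theorem}

The second constant exceeds the one in \eqref{old} by a factor greater than $2$ for every $n\geq6$, and this factor tends to $5/\sqrt2$. Branca and Kr\"oncke also showed that $g$ is stable if $n\geq6$ and
\begin{equation}\label{stab}
\|W\|_{L^{\frac n2}}\leq\frac12\sqrt{\frac{n(n+1)}{(n+2)(n-1)}}\;\mathcal S_n|\Gamma|^{-\frac2n}.
\end{equation}
Their bound \eqref{old} left room for non-flat metrics in this range. Theorem \ref{constant} shows that there are none.

\begin{cor}\label{corstab}
A Ricci-flat ALE manifold of dimension $n\geq6$ that satisfies \eqref{stab} is isometric to $\R^n$.
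\end{cor}

We expect a bound independent of $\Gamma$ in all dimensions, but we do not prove it. The remaining case is that $4\mid n$, $\chi(M)=0$, and the right-hand sides in Theorem \ref{fourk} are small. We also do not claim that our constants are optimal: Calabi's metric shows that the second constant in \eqref{new} is within a factor $4\sqrt2+o(1)$ of the best one (Remark \ref{calabi}).

Theorem \ref{main} combines a classical parity argument for $\chi(M)$ with an estimate for the Pfaffian whose constant is independent of the dimension. We derive the latter from an inequality of Christiansen (\cite{Christiansen}) for fermionic density matrices. Theorem \ref{constant} uses the kernel element of the Einstein operator generated by scaling, in place of the Bochner formula for $W$ used in \cite{BK}. This tensor is known from the work of Biquard and Hein (\cite{BH}); see also \cite{WY,Law}.

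Section \ref{prelim} collects the conventions and the results that we quote. Section \ref{GB} contains the proofs of Theorem \ref{main} and Corollary \ref{corEVG}, and Section \ref{sign} that of Theorem \ref{fourk}. In Section \ref{Einstein} we prove Theorem \ref{constant} and Corollary \ref{corstab}.

\section{Preliminaries}\label{prelim}

We use the conventions of \cite{BK}. Thus $R_{ij}=R_{ikjk}$, $\Delta=\operatorname{tr}\nabla^2$, and $|W|^2=W_{ijkl}W_{ijkl}$ in an orthonormal frame. For differential forms, the products $e^{i_1}\wedge\dots\wedge e^{i_p}$ with $i_1<\dots<i_p$ are orthonormal. On a Ricci-flat manifold $W$ is the whole curvature tensor, and the Einstein operator is $\Delta_Eh=-\Delta h-2\mathring Wh$.

\subsection{ALE manifolds}

\begin{defi}
A complete connected Riemannian manifold $(M^n,g)$ is \emph{ALE of order} $\nu>0$ if the complement of a compact set is diffeomorphic to $(\R^n\setminus\overline B_1)/\Gamma$, where $\Gamma\subset SO(n)$ is finite and acts freely on $\Sph^{n-1}$, and in these coordinates $|\partial^j(g-g_{eucl})|=O(r^{-\nu-j})$ for all $j\geq0$.
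\end{defi}

We write $M_R$ for the compact domain bounded by $\{r=R\}$. The asymptotic volume ratio of $M$ is $|\Gamma|^{-1}$. By the Bishop--Gromov theorem, a non-flat Ricci-flat ALE manifold has $|\Gamma|\geq2$. Its dimension is then even, and we write $n=2m$.

A Ricci-flat ALE manifold has coordinates of order $n-1$ (\cite{BKN}), and even of order $n$ (\cite{KS}). Conversely, a complete Ricci-flat manifold of even dimension $n\geq4$ with Euclidean volume growth and $W\in L^{n/2}$ is ALE (\cite[Theorem 1.5]{BKN}).

\begin{theorem}[\cite{Brendle,BaloghKristaly}]\label{sobolev}
On a Ricci-flat ALE manifold, every $f\in H^1(M)$ satisfies
\[
\mathcal S_n|\Gamma|^{-\frac2n}\|f\|^2_{L^{\frac{2n}{n-2}}}\leq\|\nabla f\|_{L^2}^2 .
\]
\end{theorem}

\subsection{Differential forms}
The following consequence of the Cwikel--Lieb--Rozenblum inequality will be used only for \eqref{eta}.

\begin{theorem}[\cite{BB,Carron}]\label{CLR}
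Let $(M^n,g)$, $n\geq3$, be complete, and suppose that $\mu\|f\|^2_{L^{2n/(n-2)}}\leq\|\nabla f\|^2_{L^2}$ for some $\mu>0$ and all $f\in C_0^\infty(M)$. Then the space of $L^2$ harmonic forms has dimension at most $C_n\,\mu^{-n/2}\int_M|\mathrm{Riem}|^{n/2}dV_g$, where $C_n$ depends only on $n$.
\end{theorem}

Let $\iota_i$ be contraction with the $i$-th vector of an orthonormal basis of $\R^n$. Christiansen's theorem states that the two-body operator of a fermionic $N$-particle state, normalized to have trace $N(N-1)$, has Hilbert--Schmidt norm at most $\sqrt5N$. In the language of forms it reads as follows.

\begin{theorem}[\cite{Christiansen}]\label{fermion}
For $\beta\in\Lambda^N\R^n$, let $\gamma_{ijkl}=\langle\iota_j\iota_i\beta,\iota_l\iota_k\beta\rangle$. Then
\[
\Big(\sum_{i,j,k,l}\gamma_{ijkl}^2\Big)^{\frac12}\leq\sqrt5\,N\,|\beta|^2 .
\]
\end{theorem}

\section{Isolation results \emph{via} the Gauss--Bonnet formula}\label{GB}

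We begin with the topology of $M$. Betti numbers are taken with real coefficients.

\begin{lemma}\label{parity}
Let $(M,g)$ be a Ricci-flat ALE manifold of dimension $n=2m\geq4$. Then $M$ is orientable, the map $H^m_c(M;\R)\to H^m(M;\R)$ is an isomorphism, and
\[
\chi(M)\equiv1+b_m(M)\pmod2 .
\]
If $m$ is odd, then $\chi(M)$ is odd. If $m$ is even and $\chi(M)=0$, then the signature $\tau(M)$ is odd.
\end{lemma}

\begin{proof}
The end of $M$ is orientable, since $\Gamma\subset SO(n)$. If $M$ were not orientable, its orientation cover would be connected and would have two ends. By the Cheeger--Gromoll theorem it would split as the product of a line and a compact manifold. This contradicts Euclidean volume growth.

For large $R$, the manifold $M$ is the interior of a copy of $M_R$, and $Y=\partial M_R\cong\Sph^{n-1}/\Gamma$ has the real cohomology of a sphere. The map $H^0(M_R)\to H^0(Y)$ is onto, and $H^{n-1}(Y)\to H^n(M_R,Y)$ is an isomorphism. The exact sequence of the pair therefore gives
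\[
H^j(M_R,Y)\cong H^j(M_R),\qquad 1\leq j\leq n-1 .
\]
By Lefschetz duality, $b_j=b_{n-j}$ in this range, and the intersection form on $H^m(M)$ is non-degenerate. Since $b_0=1$ and $b_n=0$,
\[
\chi(M)=1+2\sum_{j=1}^{m-1}(-1)^jb_j+(-1)^mb_m .
\]
If $m$ is odd, the intersection form is skew-symmetric, so $b_m$ is even. If $m$ is even, the form is symmetric, so $\tau(M)\equiv b_m\pmod 2$.
\end{proof}

Let $\Omega_{ij}=\sum_{k<l}W_{ijkl}\,e^k\wedge e^l$ be the curvature forms in an oriented orthonormal frame. We apply Chern's formula (\cite{Chern}) to $M_R$. After rescaling, the metric near $\partial M_R$ converges smoothly to the flat metric near $\Sph^{n-1}/\Gamma$. The boundary term equals $1$ for the Euclidean unit ball, so for $M_R$ it tends to $|\Gamma|^{-1}$. Hence
\begin{equation}\label{CGB}
\frac1{(2\pi)^m}\int_M\Pf(\Omega)=\chi(M)-\frac1{|\Gamma|}.
\end{equation}

The Pfaffian is a sum of super-exponentially many monomials, but it obeys an exponential bound.

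\begin{lemma}\label{pfaffian}
At every point, $\displaystyle|\Pf(\Omega)|\leq\Big(\frac{\sqrt5}{2}\,|W|\Big)^m$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix $(W_{ijkl})_{i<j,\,k<l}$ acting on $\Lambda^2$. Let $\{\phi_a\}$ be an orthonormal basis of eigenvectors, with eigenvalues $w_a$. Then
\[
\sum_aw_a^2=\frac14|W|^2,\qquad \sum_{i<j}\Omega_{ij}\otimes(e^i\wedge e^j)=\sum_aw_a\,\phi_a\otimes\phi_a .
\]
By the definition of the Pfaffian, the $m$-th power of the last expression in the algebra $\Lambda^{even}\otimes\Lambda^{even}$ is $m!\,\Pf(\Omega)\otimes dV_g$. Let $I_a$ be the adjoint of exterior multiplication by $\phi_a$. Then $\phi_{a_1}\wedge\dots\wedge\phi_{a_m}=(I_{a_m}\cdots I_{a_1}dV_g)\,dV_g$, and consequently
\begin{equation}\label{expansion}
|\Pf(\Omega)|\leq\frac1{m!}\sum_{a_1,\dots,a_m}|w_{a_1}|\cdots|w_{a_m}|\,\big|I_{a_m}\cdots I_{a_1}dV_g\big|^2 .
\end{equation}

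Now let $\beta$ be a form of degree $2s$, and let $G=(\gamma_{ijkl})_{i<j,\,k<l}$, with $\gamma$ as in Theorem \ref{fermion}. Then $|I_a\beta|^2=\langle G\phi_a,\phi_a\rangle$. The Hilbert--Schmidt norm of $G$ is half the norm of $\gamma$, so it is at most $\sqrt5\,s|\beta|^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{step}
\sum_a|w_a|\,|I_a\beta|^2\leq\frac{|W|}{2}\Big(\sum_a\langle G\phi_a,\phi_a\rangle^2\Big)^{\frac12}\leq\frac{\sqrt5}2\,s\,|W|\,|\beta|^2 .
\end{equation}
In \eqref{expansion}, apply \eqref{step} to the sum over $a_m$, where $s=1$. Then apply it to the sum over $a_{m-1}$, where $s=2$, and continue up to the sum over $a_1$, where $s=m$. The factors $s$ multiply to $m!$, which cancels the denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{CGB} and Lemma \ref{pfaffian},
\begin{equation}\label{chi}
\|W\|_{L^{\frac n2}}\geq\frac{4\pi}{\sqrt5}\,\Big|\chi(M)-\frac1{|\Gamma|}\Big|^{\frac2n}.
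\end{equation}
The integer $\chi(M)$ is non-zero, by Lemma \ref{parity} if $n\equiv2\pmod4$ and by assumption otherwise. Thus $|\chi(M)-|\Gamma|^{-1}|\geq1-|\Gamma|^{-1}$. Finally, $|\Gamma|\geq2$ and $n\geq6$, so
\[
\frac{4\pi}{\sqrt5}\Big(1-\frac1{|\Gamma|}\Big)^{\frac2n}\geq\frac{4\pi}{\sqrt5}\,2^{-\frac13}>4.4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corEVG}]
The manifold is ALE by \cite[Theorem 1.5]{BKN}, and it is flat by Theorem \ref{main}. A complete flat manifold with Euclidean volume growth is isometric to $\R^n$.
\end{proof}

\begin{rem}
The Euler characteristic of a crepant resolution of $\mathbb C^m/\Gamma$, $\Gamma\subset SU(m)$, is the number of conjugacy classes of $\Gamma$ (\cite{Batyrev}). Hence \eqref{uniform} holds in every dimension $n\geq6$ for the Ricci-flat K\"ahler metrics on these resolutions constructed in \cite{Joyce}. For them, the bound \eqref{chi} increases with the number of conjugacy classes.
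\end{rem}

\section{Isolation results in dimensions divisible by four}\label{sign}

In this section $n=2m=4k$ and $E=\int_M|W|^mdV_g$. The letter $C$ denotes positive constants that depend only on $n$.

\begin{proof}[Proof of Theorem \ref{fourk}]
Pontryagin forms are conformally invariant, and $r^{-2}g$ converges smoothly on the end to the cylinder over $\Sph^{n-1}/\Gamma$. We deform it to the cylindrical metric near $\partial M_R$, apply the Atiyah--Patodi--Singer signature theorem (\cite{APS}), and let $R\to\infty$. This gives
\[
\tau(M)=\int_ML(\Omega)-\eta_\Gamma .
\]
The top-degree part of $L(\Omega)$ is a homogeneous polynomial of degree $m$ in $W$. Therefore
\begin{equation}\label{aps}
|\tau(M)+\eta_\Gamma|\leq CE .
\end{equation}
If $\chi(M)=0$, then $\tau(M)$ is odd by Lemma \ref{parity}, and \eqref{aps} gives $\dist(\eta_\Gamma,2\Z+1)\leq CE$. If $\chi(M)\neq0$, the same inequality follows from Theorem \ref{main}, because the distance is at most $1$.

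On a complete manifold, the image of $H^m_c(M)\to H^m(M)$ injects into the space of $L^2$ harmonic $m$-forms (\cite{Anderson}). By Lemma \ref{parity} and Theorems \ref{sobolev} and \ref{CLR},
\[
|\tau(M)|\leq b_m(M)\leq C|\Gamma|E .
\]
Together with \eqref{aps}, this gives $|\eta_\Gamma|\leq C|\Gamma|E$ and completes the proof of \eqref{eta}.

To prove \eqref{lens}, let $P$ be a polynomial of degree $n$, with integer coefficients, in the Pontryagin and Euler classes. Let $\widehat P$ be its differential character (\cite{CS}). Then $\int_{M_R}P(\Omega)$ is congruent modulo $\Z$ to the value of $\widehat P$ on $\partial M_R$. As $R\to\infty$, the Levi-Civita connection on $TM|_{\partial M_R}$ converges to the flat connection defined by the inclusion $\rho:\Gamma\to SO(n)$.

The character of this flat connection is pulled back from a class in $H^{n-1}(B\Gamma;\R/\Z)$ whose Bockstein is $-P(\rho)\in H^n(B\Gamma;\Z)$. Since $\Gamma$ is finite, the Bockstein is an isomorphism. Hence there is a homomorphism $\ell:H^n(B\Gamma;\Z)\to\R/\Z$, independent of $P$, such that
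\[
\int_MP(\Omega)\equiv\ell\big(P(\rho)\big)\pmod\Z .
\]
For $\Gamma=\Z/d$ we have $H^*(B\Gamma;\Z)=\Z[x]/(d\cdot x)$ with $\deg x=2$, and
\[
e(\rho)=\pm q_1\cdots q_m\,x^m,\qquad p_1(\rho)=(q_1^2+\dots+q_m^2)\,x^2 .
\]
Thus $p_1(\rho)^k=\pm a\,e(\rho)$. By \eqref{CGB}, $\ell(e(\rho))=-1/d$. It follows that $\int_Mp_1(\Omega)^k\equiv\pm a/d\pmod\Z$. This integral has absolute value at most $CE$, which proves \eqref{lens}.
\end{proof}

\begin{rem}\label{groups}
Theorem \ref{fourk} gives a uniform bound for the following groups.

(i) If $\Sph^{n-1}/\Gamma$ has an orientation reversing isometry, then $\eta_\Gamma=0$ and $E\geq c(n)$.

(ii) Let $\Gamma$ be generated by the scalar $e^{2\pi i/d}$. Then $|\eta_\Gamma|=\frac1d\sum_{j=1}^{d-1}\cot^m(\pi j/d)$ (\cite[Part II]{APS}). For $d\geq3$ this is at least $d^{m-1}/C$, and for $d=2$ it vanishes. In both cases \eqref{eta} yields $E\geq d^{m-2}/C$, so here the energy grows with the order of the group.

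(iii) Let $d$ be prime and $0<\delta<\frac12$. For fixed $a,q_2,\dots,q_m$, the congruence defining $a$ is a monic equation of degree $m$ in $q_1$, so it has at most $m$ solutions. At most $2\delta d+1$ residues $a$ satisfy $\dist(a/d,\Z)\leq\delta$. Hence $E\geq c(n)\delta$ for all weights $(q_1,\dots,q_m)$ outside a subset of proportion at most $m(2\delta d+1)/(d-1)$.
\end{rem}

\section{Isolation results \emph{via} the Einstein operator}\label{Einstein}

We first recall the tensor generated by scaling (compare \cite{BH,WY}).

\begin{lemma}\label{kernel}
Let $(M,g)$ be a non-flat Ricci-flat ALE manifold of dimension $n\geq6$. There is a trace-free symmetric two-tensor $h\not\equiv0$ such that
\[
\Delta_Eh=0,\qquad |h|=O(r^{1-n}),\qquad|\nabla h|=O(r^{-n}).
\]
\end{lemma}

\begin{proof}
Use coordinates of order $n-1$, and let $u_0$ be a smooth function that equals $r^2$ near infinity. Then $\nabla^2u_0-2g=O(r^{1-n})$, with the corresponding decay of all derivatives. For $2<\nu<n$, the Laplacian is an isomorphism $C^{j+2,\alpha}_{2-\nu}\to C^{j,\alpha}_{-\nu}$ between weighted H\"older spaces (\cite[Section 8.3]{Joyce}). Taking $\nu=n-1$, we find $v=O(r^{3-n})$, again with derivatives, such that $u=u_0+v$ solves $\Delta u=2n$.

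Set $h=\nabla^2u-2g$. This tensor is trace-free and has the stated decay. On a Ricci-flat manifold,
\[
\Delta_E(\nabla^2u)=-\nabla^2\Delta u\qquad\text{and}\qquad\Delta_Eg=0,
\]
so $\Delta_Eh=0$. If $h$ vanished identically, then $\nabla^2u=2g$, and $(M,g)$ would be Euclidean space by Tashiro's theorem (\cite{Tashiro}).
\end{proof}

The next inequality is due to Huisken (\cite{Huisken}). We include the proof to fix the normalization.

\begin{lemma}\label{huisken}
At every point, $\lambda\leq\sqrt{\frac{n-2}{2(n-1)}}\,|W|$.
\end{lemma}

\begin{proof}
Since $\mathring Wg=0$, it suffices to consider trace-free tensors $h$. Let $T_{ijkl}=2(h_{ik}h_{jl}-h_{il}h_{jk})$, so that $\langle W,T\rangle=4\langle\mathring Wh,h\rangle$. The algebraic curvature tensor $T$ has squared norm $8|h|^4-8|h^2|^2$, Ricci tensor $-2h^2$, and scalar curvature $-2|h|^2$. Its Weyl part $T^W$ therefore satisfies
\[
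|T^W|^2=8|h|^4-\frac{8n}{n-2}|h^2|^2+\frac{8}{(n-1)(n-2)}|h|^4\leq\frac{8(n-2)}{n-1}|h|^4,
\]
where we used $n|h^2|^2\geq|h|^4$. The claim follows from $\langle W,T\rangle\leq|W|\,|T^W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $h$ be as in Lemma \ref{kernel}, and put $f=|h|\in H^1(M)$. Integrate $\langle\Delta_Eh,h\rangle=0$ by parts over $M_R$. The boundary term is $O(R^{-n})$, so
\[
\|\nabla h\|_{L^2}^2=2\int_M\langle\mathring Wh,h\rangle\, dV_g .
\]
Theorem \ref{sobolev} and the inequalities of Kato and H\"older give
\begin{equation}\label{chain}
\mathcal S_n|\Gamma|^{-\frac2n}\|f\|^2_{L^{\frac{2n}{n-2}}}\leq\|\nabla f\|^2_{L^2}\leq2\int_M\lambda f^2dV_g\leq2\|\lambda\|_{L^{\frac n2}}\|f\|^2_{L^{\frac{2n}{n-2}}}.
\end{equation}
Since $f\not\equiv0$, we obtain $\|\lambda\|_{L^{n/2}}\geq\frac12\mathcal S_n|\Gamma|^{-2/n}$.

Suppose that equality holds. By \eqref{chain}, $f$ then attains equality in Theorem \ref{sobolev}. Hence it is a weak solution of $-\Delta f=\kappa f^{\frac{n+2}{n-2}}$ for some $\kappa>0$. Choose a cutoff function $\zeta_R\geq0$ that equals $1$ on $M_R$, vanishes outside $M_{2R}$, and satisfies $|\Delta\zeta_R|=O(R^{-2})$. Since $f=O(r^{1-n})$,
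\[
\kappa\int_M\zeta_Rf^{\frac{n+2}{n-2}}dV_g=-\int_Mf\,\Delta\zeta_R\,dV_g=O(R^{-1}).
\]
Letting $R\to\infty$ gives $f\equiv0$, a contradiction. This proves the first inequality in \eqref{new}. The second follows from it and Lemma \ref{huisken}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corstab}]
For $n\geq6$,
\[
\frac12\sqrt{\frac{n(n+1)}{(n+2)(n-1)}}\leq\frac12\sqrt{\frac{21}{20}}<\frac1{\sqrt2}<\sqrt{\frac{n-1}{2(n-2)}} .
\]
By Theorem \ref{constant}, a Ricci-flat ALE manifold that satisfies \eqref{stab} is flat. It is therefore isometric to $\R^n$.
\end{proof}

\begin{rem}\label{calabi}
Calabi's metric (\cite{Calabi}) on the canonical bundle of $\mathbb{CP}^{m-1}$ is
\[
g=\frac{dr^2}{1-r^{-n}}+r^2(1-r^{-n})\,\theta^2+r^2g_{FS},\qquad r\geq1,
\]
where $\theta^2+g_{FS}$ is the round metric on $\Sph^{n-1}/\Z_m$. A direct computation gives
\[
|W|^2=16(m-1)m(m+1)(m+2)\,r^{-2n-4}.
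\]
The volume form is the Euclidean one, so
\[
|\Gamma|^{\frac2n}\|W\|_{L^{\frac n2}}=4\sqrt{(m-1)m(m+1)(m+2)}\,\Big(\frac{\Vol(\Sph^{n-1})}{2m^2}\Big)^{\frac1m}=\big(4+o(1)\big)\mathcal S_n .
\]
For large $n$, the best constant in front of $\mathcal S_n|\Gamma|^{-2/n}$ thus lies between $1/\sqrt2$ and $4+o(1)$. The constant in \eqref{old} tends to $1/5$.
\end{rem}

\end{document}
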